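# A short proof of the Sakuma theorem for universal axial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Rehren and Shpectorov proved, using computer algebra, that the universal 2-generated Frobenius $\mathfrak V(4,3)$-axial algebra is the direct sum of the nine Norton–Sakuma algebras. We give a short proof by hand. Euclid's algorithm expresses every triple product of axes through their inner products. Möbius inversion then reduces Sakuma's recurrence to a few elementary equations. No multiplication table is computed.

## 1. The theorem

Fix a field $\mathbb F$, a finite set $\Phi\subset\mathbb F$ containing $1$, a fusion rule $\star:\Phi\times\Phi\to2^\Phi$, and $\gamma\in\mathbb F^\times$ (twice the central charge). Let $R$ be a commutative associative unital $\mathbb F$-algebra. Let $A$ be a commutative $R$-algebra, not necessarily associative. An *axis* is an idempotent $a\in A$ whose eigenspaces $A_\theta=\{x:ax=\theta x\}$ satisfy
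$$A=\bigoplus_{\theta\in\Phi}A_\theta,\qquad A_1=Ra,\qquad A_\theta A_\eta\subseteq\bigoplus_{\nu\in\theta\star\eta}A_\nu .$$

A *Frobenius axial algebra on $r$ generators* is such a pair $(R,A)$ with $r$ marked axes generating $A$ and an $R$-bilinear form. The form satisfies $\langle xy,z\rangle=\langle x,yz\rangle$, and $\langle a,a\rangle=\gamma$ for each marked axis $a$. A morphism is a compatible pair of homomorphisms $R\to R'$, $A\to A'$ respecting the forms and the marked axes. The form may be degenerate, and $R$ may have nilpotents.

The rule $\mathfrak V(4,3)$ has $\mathbb F=\mathbb Q$, $\gamma=1$ and $\Phi=\{1,0,\frac14,\frac1{32}\}$. With $B=A_1+A_0$, it says
$$BB+A_{1/4}A_{1/4}\subseteq B,\qquad BA_{1/4}\subseteq A_{1/4},$$
$$(B+A_{1/4})A_{1/32}\subseteq A_{1/32},\qquad A_{1/32}A_{1/32}\subseteq B+A_{1/4}.$$
So the Miyamoto involution $\tau_a$, which negates $A_{1/32}$ and fixes the other eigenspaces, is an automorphism.

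Call a Frobenius $\mathfrak V(4,3)$-axial algebra on two generators $a_0,a_1$ *dihedral*. Its *parameters* are
$$\ell_1=256\langle a_0,a_1\rangle,\qquad \ell_2=256\langle a_0,\tau_{a_1}a_0\rangle,$$
or, after an invertible change of variables,
$$p=\ell_1-5,\qquad q=\tfrac1{14}(\ell_1^2-4\ell_1+\ell_2-18).$$

The *Norton–Sakuma algebras* are the rational forms of the nine types of subalgebra of the Griess algebra generated by two axes [C, N1]. Their multiplication tables are in [IPSS, Table 3] and [KMS, Table 2]. They are dihedral algebras over $\mathbb Q$ with nondegenerate forms and the following data.

| $N$ | 1A | 2A | 2B | 3A | 3C | 4A | 4B | 5A | 6A |
|---|---|---|---|---|---|---|---|---|---|
| $\dim$ | 1 | 3 | 2 | 4 | 3 | 5 | 5 | 6 | 8 |
| $\ell_1$ | 256 | 32 | 0 | 13 | 4 | 8 | 4 | 6 | 5 |
| $\ell_2$ | 256 | 256 | 256 | 13 | 4 | 0 | 32 | 6 | 13 |
| $p$ | 251 | 27 | −5 | 8 | −1 | 3 | −1 | 1 | 0 |
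| $q$ | 4625 | 81 | 17 | 8 | −1 | 1 | 1 | 0 | 0 |

The existence of these nine examples, which [HRS] also quotes, is the only result we take from the literature.

**Theorem** (Hall–Rehren–Shpectorov [HRS]).

1. *For every fusion rule and every $r$ there is a universal (initial) Frobenius axial algebra $(R_U,U)$ on $r$ generators. Every other one, $(R,A)$, is a quotient of $R\otimes_{R_U}U$.*
2. *The universal dihedral algebra has $R_U=\mathbb Q^9$, and $U=\bigoplus_N N$ is the direct sum of the nine Norton–Sakuma algebras.*
3. *Every dihedral algebra $(R,A)$ is isomorphic to $\bigoplus_N R_N\otimes_{\mathbb Q}N$ for a decomposition $R=\prod_N R_N$, in which zero factors are allowed. In particular, over a field of characteristic $0$ there are exactly nine dihedral algebras, namely the Norton–Sakuma algebras.*

### Earlier proofs

Sakuma [S] treated Griess algebras of real vertex operator algebras. He bounded the number of axes using positivity and an inequality of Miyamoto. Ivanov, Pasechnik, Seress and Shpectorov [IPSS] treated Majorana algebras, which are also real and positive definite.

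The proof in [HRS] removes positivity. It computes the full multiplication table on eight spanning vectors and extracts two polynomials, of degrees 4 and 5, in the parameters. Magma then finds their common zeros and shows that they generate a radical ideal. Finally, GAP computes an ideal of relations at each of the nine zeros.

Over fields, Yabe [Y] treats general eigenvalues, assuming an automorphism that swaps the generators. Franchi, Mainardis and Shpectorov [FMS] prove the classification over fields of characteristic $0$ without assuming a form, using Singular. We do not reprove those extensions. I know of no earlier proof of the theorem above that avoids computer algebra.

### What is new

The new ingredient is the use of a gcd formula (Lemma 2) together with Möbius inversion (Proposition 3). This replaces the multiplication table and the polynomial elimination. It also explains the bound 6 without positivity: it is the order of a linear recurrence. Lemma 7 and one linear relation then replace the nine ideal computations.

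Section 2 condenses the construction of [HRS]. The identities of Section 3 are essentially Sakuma's, and we derive them in full. The moves in the proof of Lemma 2 are the braiding moves on triples familiar from Norton's nets [N2].

## 2. The universal algebra

In a Frobenius axial algebra the form is symmetric, because $A$ is spanned by products and $\langle xy,z\rangle=\langle x,zy\rangle=\langle zx,y\rangle=\langle z,xy\rangle$. Distinct eigenspaces of an axis are orthogonal, because $\langle ax,y\rangle=\langle x,ay\rangle$.

Let $L$ be multiplication by $a$, and put $\pi_\theta=\prod_{\eta\in\Phi\setminus\{\theta\}}(L-\eta)/(\theta-\eta)$. Given an associating form, $a$ is an axis of norm $\gamma$ exactly when the following identities hold:
$$a^2=a,\qquad\langle a,a\rangle=\gamma,\qquad \pi_1x=\gamma^{-1}\langle a,x\rangle a,\qquad \pi_\nu(\pi_\theta x\cdot\pi_\eta y)=0\quad(\nu\notin\theta\star\eta).$$
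Indeed, they give $(L-1)\pi_1=0$, so the $\pi_\theta$ are the projections of an eigenspace decomposition. The converse follows from orthogonality.

Let $X$ be the free commutative magma on $r$ symbols, and let $\hat R=\mathbb F[\xi_{x,y}:x,y\in X]$ be a polynomial ring. Give the magma algebra $\hat A=\hat RX$ the form $\langle x,y\rangle=\xi_{x,y}$. The pair $(\hat R,\hat A)$ maps uniquely to each Frobenius axial algebra on $r$ generators.

Let $J\subseteq\hat R$ and $I\subseteq\hat A$ be the intersections of the kernels of all these maps. Then $J\hat A\subseteq I$ and $\langle I,\hat A\rangle+\langle\hat A,I\rangle\subseteq J$. So $(R_U,U)=(\hat R/J,\hat A/I)$ is an algebra with a form. It inherits associativity of the form and the identities above, and is therefore universal. The map $R\otimes_{R_U}U\to A$ is onto because its image contains the generators. This proves part 1.

By construction, $R_U$ is generated by the values of the form on monomials in the marked axes.

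## 3. Sakuma's recurrence

From now on $(R,A)$ is dihedral. Let $a$ be an axis of norm $1$, and let $P$ be the projection onto its $\frac14$-eigenspace. By orthogonality, $\tau_a$ is an isometry. For $x\in A$ write
$$x^+=\tfrac12(x+\tau_ax)=\langle a,x\rangle a+u+Px,\qquad au=0.$$
The element
$$s(a,x):=32ax-a-x=(31\langle a,x\rangle-1)a-u+7Px\tag{1}$$
is fixed by $\tau_a$. Comparing components gives
$$s(a,x)+x^+=(32\langle a,x\rangle-1)a+8Px,\tag{2}$$
$$32\,a\,s(a,x)=7s(a,x)+7x^++(768\langle a,x\rangle-25)a.\tag{3}$$
If $x$ is also an axis of norm $1$, then $s(a,x)=s(x,a)$ is fixed by $\tau_x$ too.

Define axes $a_{2i+\epsilon}=(\tau_{a_1}\tau_{a_0})^ia_\epsilon$ for $i\in\mathbb Z$ and $\epsilon\in\{0,1\}$. With $\tau_j=\tau_{a_j}$ we have $\tau_ja_k=a_{2j-k}$. Any pair $(a_i,a_j)$ generates a dihedral subalgebra, whose sequence of axes is $(a_{i+k(j-i)})_k$.

Henceforth $P$ and $x^+$ refer to $a=a_0$. Put
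$$\lambda_k=\langle a_0,a_k\rangle,\qquad \lambda=\lambda_1,\qquad \ell_k=256\lambda_k,\qquad w_k=Pa_k.$$
Then $\ell_{-k}=\ell_k$, $w_{-k}=w_k$ and $w_0=0$. The elements
$$s=s(a_0,a_1),\qquad s^e=s(a_0,a_2),\qquad s^o=s(a_{-1},a_1)$$
are fixed by both $\tau_0$ and $\tau_1$, since $\tau_1$ swaps $a_0,a_2$ and $\tau_0$ swaps $a_{-1},a_1$.

Take $x=a_1$ in (3) and pair with $a_1$:
$$32\langle a_0a_1,s\rangle=7(31\lambda-1)+\tfrac72\bigl(1+\langle a_{-1},a_1\rangle\bigr)+(768\lambda-25)\lambda .$$
Interchanging the roles of $a_0$ and $a_1$ shows that $\langle a_{-1},a_1\rangle=\langle a_0,a_2\rangle$. Hence *all pairs $(a_k,a_{k\pm1})$ have the same parameters.*

For a sequence $f=(f_k)_{k\in\mathbb Z}$ in an $R$-module, define
$$(Df)_k=f_{k+3}-f_{k-3}+p(f_{k+2}-f_{k-2})+q(f_{k+1}-f_{k-1}).$$

**Proposition 1.** *The operator $D$ annihilates the sequence $(a_k)$. Moreover,*
$$s^e-s^o=(q-p+1)a_0+(2p-q-2)a_1^++(2-p)a_2^+-a_3^+,\tag{4}$$
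$$3w_3+(3p+8)w_2+(3q-10p+24)w_1=0.\tag{5}$$

*Proof.* Put $b=\frac12(a_1+a_{-1})$. By (1),
$$b=\lambda a+u+w_1,\qquad s=(31\lambda-1)a-u+7w_1,\qquad au=0 .$$
The definition of $s^o$, and (3) applied to the axes $a_{\pm1}$ with $x=a_0$, give
$$64b^2=34b+s^o,\qquad 64bs=14s+7a+7a_2^++(1536\lambda-50)b.\tag{6}$$
Apply $P$ to (6), using the fusion rule on the left sides:
$$32\lambda w_1+128uw_1=34w_1+Ps^o,$$
$$(608\lambda-16)w_1+384uw_1=(1536\lambda+48)w_1+7w_2 .$$
Therefore
$$384uw_1=(928\lambda+64)w_1+7w_2,\qquad 3Ps^o=(4p-18)w_1+7w_2.\tag{7}$$

We compute $Z=192(s+b)(s-7b)$ in two ways. By (6),
$$Z=192s^2-252s-126(a+a_2^+)-(108\ell_1-186)b-21s^o .$$
On the other hand, $s+b=(32\lambda-1)a+8w_1$ and $s-7b=(24\lambda-1)a-8u$. So by (7),
$$Z=(\tfrac{\ell_1}8-1)(18\ell_1-192)a-(10\ell_1+304)\cdot8w_1-28\cdot8w_2 .$$
By (2), $8w_1=s+b-(\frac{\ell_1}8-1)a$ and $8w_2=s^e+a_2^+-(\frac{\ell_2}8-1)a$. Substituting and equating gives
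$$192s^2+(10\ell_1+52)s=49c_0+21s^o-28s^e,\tag{8}$$
where
$$c_k=a_{k+2}+a_{k-2}+p(a_{k+1}+a_{k-1})+(q+1)a_k .$$
Here the coefficient of $a$ arises as $126+(\frac{\ell_1}8-1)(28\ell_1+112)+28(\frac{\ell_2}8-1)=49(q+1)$.

Interchanging the generators leaves the left side of (8) unchanged and turns the right side into $49c_1+21s^e-28s^o$. It follows that $c_0$ and $c_1$ are fixed by $\tau_0$ and $\tau_1$. Hence $c_{k+1}-c_{k-1}=0$ for all $k$, which says that $D$ annihilates $(a_k)$.

It also follows that $s^e-s^o=c_0-c_1$. Applying $x\mapsto x^+$ gives (4). Applying $3P$ to (4), and using $Ps^e=7w_2$ and (7), gives (5). ∎

## 4. Euclid's algorithm and Möbius inversion

**Lemma 2.** *For integers $j,k$, not both zero,*
$$32\langle a_0,a_ja_k\rangle-\lambda_j-\lambda_k-\langle a_j,a_k\rangle=30\lambda_{\gcd(j,k)}-1 .$$

*Proof.* Call the left side $T(j,k)$. It is symmetric in $j$ and $k$, and
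$$T(j,k)=\langle s(a_0,a_j),a_k\rangle-\lambda_j.\tag{9}$$
Since $\tau_0$ and $\tau_j$ fix $s(a_0,a_j)$, we have $T(j,k)=T(j,-k)=T(j,2j-k)$.

So we may assume $0\le j\le k$. If $0<j<k$, replace $k$ by $|2j-k|<k$. This changes neither $T$ nor $g=\gcd(j,k)$. Reordering and repeating, we reach $(0,g)$ or $(g,g)$. In both cases the definition gives $T=30\lambda_g-1$. ∎

Define $m_1,m_2,\ldots\in R$ recursively by $\ell_n=\sum_{d\mid n}m_d$ for $n\ge1$. In particular,
$$m_1=p+5,\qquad m_2=\ell_2-\ell_1=14q-(p-1)(p+8).\tag{10}$$

**Proposition 3.** *We have $m_d=0$ for $d>6$. The formula $\ell_k=\sum_{d\mid k}m_d$ holds for all $k\in\mathbb Z$, so in particular $m_1+\dots+m_6=256$. Furthermore,*
$$(q-p)m_3=0,\qquad(q-1)m_4=0,\qquad qm_5=(p-1)m_5=0,\qquad qm_6=pm_6=0,\tag{11}$$
$$(2p-q+27)m_2=(2-p)m_4+m_6.\tag{12}$$

*Proof.* Let $\delta_d$ be the indicator sequence of $d\mathbb Z$, and fix $n\ge1$. The operator $D$ annihilates $(a_k)$ and all constant sequences. By (9) and Lemma 2, it therefore annihilates
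$$(\ell_{\gcd(n,k)})_k=\sum_{d\mid n}m_d\delta_d .$$
Induction on $n$ gives $m_nD\delta_n=0$ for every $n$.

For $n>6$ we have $(D\delta_n)_{-3}=1$, so $m_n=0$. For $n=3,4,5,6$, the value $(D\delta_n)_{-1}$ is $q-p,\ q-1,\ q,\ q$ respectively. For $n=5,6$, the value $(D\delta_n)_{-2}$ is $p-1,\ p$. This proves (11).

The sequences $(\ell_k)$ and $\sum_{d\le6}m_d\delta_d$ agree for $k\geq1$, and $D$ annihilates both. Running the recurrence backwards shows that they agree everywhere.

Finally, $\langle a_0,s^e\rangle=31\lambda_2-1$ by (1), and $\langle a_0,s^o\rangle=T(1,-1)+\lambda_2=30\lambda_1+\lambda_2-1$. Pairing (4) with $256a_0$ thus gives
$$30m_2=(q-p+1)\ell_0+(2p-q-2)\ell_1+(2-p)\ell_2-\ell_3.\tag{13}$$
The right side equals
$$(q-2p+3)m_2+(q-p)m_3+(q-p+1)(m_4+m_5+m_6).$$
Simplifying by (11) gives (12). ∎

**Lemma 4.** *If the sequence $(\ell_k)$ has period $2n$, then $\ell_n(\ell_n-32)(\ell_n-256)=0$.*

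*Proof.* Passing to the subalgebra generated by $a_0$ and $a_n$, we may assume $n=1$. Then $\ell_2=256$ and $m_d=0$ for $d>2$. So the right side of (12) vanishes, and $14$ times its left side is $\ell_1(32-\ell_1)(256-\ell_1)$. ∎

## 5. The nine parameter values

Working over local rings lets us deal with nilpotents in the same argument.

**Proposition 5.** *If $R$ is local, then $(p,q)$ is one of the nine pairs in the table.*

*Proof.* Write $\equiv$ for congruence modulo the maximal ideal. Nonzero rationals are units. So if $\prod_i(x-r_i)=0$ with $x\in R$ and distinct rationals $r_i$, then all factors but one are units, and $x$ equals some $r_i$. We use this, (10) and (11) throughout.

*Case 1: $m_5$ or $m_6$ is a unit.* Then $(p,q)=(1,0)$ or $(0,0)$. These are 5A and 6A.

*Case 2: $m_4$ is a unit.* Then $q=1$, so $m_5=m_6=0$. The sequence $(\ell_k)$ has period $12$, and $\ell_6=256-m_4$. By Lemma 4, $m_4\in\{224,256\}$. Equation (12) reads
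$$(2p+26)(22-7p-p^2)=(2-p)m_4.\tag{14}$$
If $p\equiv1$, this gives $m_4\equiv392$, which is false. So $q-p$ is a unit and $m_3=0$. Hence
$$m_4=256-m_1-m_2=(p+3)^2+220,$$
and $p\in\{3,-1,-5,-9\}$. For $p=-5$ and $p=-9$, equation (14) would read $512=1568$ and $32=2816$. This leaves 4A and 4B.

*Case 3: $m_3$ is a unit and $m_4\equiv m_5\equiv m_6\equiv0$.* Then $q=p$ and $m_2=(p+1)(8-p)$. Equation (12) reads
$$(p+27)(p+1)(8-p)=(2-p)m_4+m_6\equiv0 .$$
So $q$ and $q-1$ are units. Thus $m_4=m_5=m_6=0$, and $p\in\{8,-1,-27\}$. The sequence $(\ell_k)$ has period $6$. If $p=-27$, then $\ell_3=256-m_2=1166$, contrary to Lemma 4. This leaves 3A and 3C.

*Case 4: $m_3\equiv m_4\equiv m_5\equiv m_6\equiv0$.* Then $\ell_2\equiv256$. As in Lemma 4, equation (12) gives $\ell_1\equiv256$, $32$ or $0$. So $(p,q)$ is congruent to $(251,4625)$, $(27,81)$ or $(-5,17)$. In each case $q$, $q-1$ and $q-p$ are units, so $m_3=\dots=m_6=0$. Now $(\ell_k)$ has period $2$, so $\ell_2=256$, and Lemma 4 leaves 1A, 2A and 2B. ∎

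## 6. From the parameters to the algebra

**Lemma 6.** *Let $K=\mathbb Q[p,q]\subseteq R$, and let $V$ be the $K$-span of $w_1$, $w_2$ and all the $a_k$. Then $VV\subseteq V$ and $\langle V,V\rangle\subseteq K$.*

*Proof.* By (2) and (4), $V$ is also the $K$-span of $s,s^e,s^o$ and the $a_k$. So it is invariant under $\tau_0$ and $\tau_1$, and it is unchanged when the generators are interchanged.

By the recurrence, every $a_k$ is a $K$-combination of $a_{-2},\dots,a_3$. We have $\ell_3\in K$ by (13) and $w_3\in V$ by (5). Hence $\langle a_0,V\rangle\subseteq K$ and $PV\subseteq V$. Since
$$32a_0x=32\langle a_0,x\rangle a_0+8Px+x-x^+,$$
it follows that $a_0V\subseteq V$. By symmetry, $a_kV\subseteq V$ and $\langle a_k,V\rangle\subseteq K$ for all $k$.

For $i,j\in\{1,2\}$, the fusion rule and orthogonality now give
$$w_iw_j=(1-P)(a_i^+w_j)\in V,\qquad\langle w_i,w_j\rangle=\langle a_i,w_j\rangle\in K.\qquad∎$$

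The next lemma would be immediate for a positive definite form.

**Lemma 7.** *If $\ell_1=\ell_2=256$, then $a_0=a_1$.*

*Proof.* Here $(p,q)=(251,4625)$. By (10) and Proposition 3, $m_d=0$ for $d>1$, so every $\ell_k$ equals $256$. The same holds with the generators interchanged. Thus the pairs $(a_0,a_2)$ and $(a_1,a_{-1})$ also satisfy the hypothesis, and $D$ annihilates both $(a_{2k})$ and $(a_{2k+1})$.

Let $t$ be the shift operator on sequences. Put $z=t+t^{-1}$ and $f(z)=z^2+251z+4624$. Then $D=(t-t^{-1})f(z)$. We have shown that $(a_k)$ is also annihilated by the operator obtained on replacing $t$ by $t^2$, namely $(t-t^{-1})\,z\,f(z^2-2)$.

Both roots of $f$ are real and less than $-2$, since $f(-100)<0<f(-2)$. So $f(z)$ and $zf(z^2-2)$ are coprime in $\mathbb Q[z]$. Therefore $t-t^{-1}$ annihilates $(a_k)$, that is, $a_{k+2}=a_k$.

Now $s^e=30a_0$ and $s^o=30a_1$, and (4) reads $30(a_0-a_1)=4126(a_0-a_1)$. ∎

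**Proposition 8.** *A dihedral algebra $A$ over $\mathbb Q$ with the parameters of a Norton–Sakuma algebra $N$ has dimension at most $\dim N$.*

*Proof.* Let $n$ be the numeral in the name of $N$. Substituting $(p,q)$ into (10) and (11) shows that $m_d=0$ unless $d\mid n$. So $\ell_n=\ell_{2n}=256$, and Lemma 7 applied to $(a_0,a_n)$ gives $a_0=a_n$. Every pair $(a_k,a_{k+1})$ has the same parameters, so $a_k=a_{k+n}$ for all $k$.

By Lemma 6, $A$ is spanned by $a_0,\dots,a_{n-1},w_1,w_2$. The relations $w_0=0$ and $w_k=w_{-k}=w_{k+n}$, together with (5), give the following bounds.

| $N$ | from periodicity | from (5) | $\dim A\le$ |
|---|---|---|---|
| 1A | $w_1=w_2=0$ | not needed | 1 |
| 2A | $w_2=0$ | not needed | 3 |
| 2B | $w_2=0,\ w_3=w_1$ | $128w_1=0$ | 2 |
| 3A | $w_2=w_1$ | not needed | 4 |
| 3C | $w_2=w_1,\ w_3=0$ | $36w_1=0$ | 3 |
| 4A | $w_3=w_1$ | $17w_2=0$ | 5 |
| 4B | $w_3=w_1$ | $5w_2+40w_1=0$ | 5 |
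| 5A | $w_3=w_2$ | $14w_2+14w_1=0$ | 6 |
| 6A | not needed | not needed | 8 |

In each row the bound is $\dim N$. ∎

**Proof of parts 2 and 3 of the Theorem.** Apply Lemma 6 to the universal dihedral algebra. All monomials in $a_0,a_1$ lie in $V$, so the values of the form on them lie in $K$. Hence $R_U=\mathbb Q[p,q]$.

Localizing $(R_U,U)$ at a prime ideal gives a dihedral algebra over a local ring. Let $h$ be a rational polynomial vanishing at the nine pairs in the table. By Proposition 5, $h(p,q)$ is zero in every localization of $R_U$, so it is zero. By the Chinese remainder theorem, $R_U$ is a quotient of $\mathbb Q^9$, with one factor for each pair. Each $N$ receives a morphism from $(R_U,U)$, so all nine factors survive. Thus $R_U=\mathbb Q^9$.

Let $e_N$ be the primitive idempotents of $\mathbb Q^9$. Then $U=\bigoplus_N e_NU$. Each $e_NU$ is a dihedral algebra over $\mathbb Q$ with the parameters of $N$, and it maps onto $N$. By Proposition 8 this map is an isomorphism. This proves part 2.

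For any dihedral $(R,A)$, the map $\mathbb Q^9\to R$ gives a decomposition $R=\prod_NR_N$. By part 1, it also gives a form-preserving surjection
$$\bigoplus_NR_N\otimes_{\mathbb Q}N=R\otimes_{R_U}U\longrightarrow A .$$
Its kernel lies in the radical of the form on the left. That radical is zero, because each $N$ has an invertible rational Gram matrix. So the map is an isomorphism.

If $R$ is a field, exactly one $R_N$ is nonzero, and the nine possibilities are distinguished by their parameters. This proves part 3. ∎
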